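\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{hyperref,url}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\title{On weak limits of regularizers of singular integral operators
with semi-almost periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a semi-almost periodic matrix function and let $p$ be a slowly
oscillating exponent for which the Riesz projections $P$ and $Q$ are bounded
on $L^{p(\cdot)}(\R)$. Karlovich and Spitkovsky showed that if $aP+Q$ is
Fredholm on $L_N^{p(\cdot)}(\R)$, then the operator $a_rP+Q$, where $a_r$
represents $a$ at $+\infty$, is invertible on $L_N^q(\R)$ for some $q$ between
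the lower and the upper limit of $p$ at $+\infty$, and similarly at $-\infty$.
We give a short proof, in which the inverse is obtained as a weak limit of
translates of a regularizer of $aP+Q$. The proof works for every $q$ between
the two limits, which answers a question left open by these authors.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For a Banach space $X$, we write $\cB(X)$ for the algebra of its bounded linear
operators. The subscripts $N$ and $N\times N$ on a function space indicate
columns and square matrices with entries in that space. The symbol $|\cdot|$
stands for the Euclidean norm on $\C^N$ and for the associated matrix norm.

Let $AP$ be the uniform closure of the linear span of the functions
$e^{i\lambda x}$, $\lambda\in\R$. Together with the continuous functions on
$\R$ having finite limits at $\pm\infty$, it generates a closed subalgebra of
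$L^\infty(\R)$, Sarason's algebra $SAP$ of semi-almost periodic functions.
To each $a\in SAP_{N\times N}$ there correspond unique
$a_l,a_r\in AP_{N\times N}$, its almost periodic representatives, such that
\begin{equation}\label{eq:representatives}
\lim_{x\to-\infty}|a(x)-a_l(x)|=0,
\quad
\lim_{x\to+\infty}|a(x)-a_r(x)|=0
\end{equation}
(see \cite{Sarason77} or \cite[Theorem~1.21]{BKS02}). A bounded continuous
function $f$ on $\R$ is called slowly oscillating, $f\in SO$, if
\[
\lim_{x\to+\infty}\sup\big\{|f(t)-f(\tau)|:\ t,\tau\in[-2x,-x]\cup[x,2x]\big\}=0.
\]

By an exponent we mean a measurable function $p:\R\to(1,\infty)$ with
$\inf p>1$ and $\sup p<\infty$. Its conjugate is $p':=p/(p-1)$. The variable
Lebesgue space $L_N^{p(\cdot)}(\R)$ consists of the measurable functions
$f:\R\to\C^N$ with finite norm
\[
\|f\|_{p(\cdot)}:=\inf\left\{\lambda>0:\ \int_\R|f(x)/\lambda|^{p(x)}dx\le 1\right\}.
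\]
This norm is equivalent to the componentwise one used in \cite{KS11}. For a
constant exponent $q$ it is the usual norm $\|f\|_q$ of $L_N^q(\R)$. Put
\[
(Sf)(x):=\frac{1}{\pi i}\,\mathrm{p.v.}\!\int_\R\frac{f(\tau)}{\tau-x}\,d\tau,
\quad
P:=\frac{I+S}{2},
\quad
Q:=\frac{I-S}{2},
\]
and let $\cE$ be the set of continuous exponents $p$ for which $S$ is bounded
on $L^{p(\cdot)}(\R)$.

For constant $p$, the Fredholmness of $aP+Q$ with $a\in SAP_{N\times N}$ forces
$a_lP+Q$ and $a_rP+Q$ to be invertible on the same space; see
\cite[Chap.~18]{BKS02}. The proof uses limit operators \cite{RRS04}, that is,
limits of $V_{-h}(aP+Q)V_h$ along sequences of shifts
\[
(V_hf)(x):=f(x-h).
\]
When $p$ varies, $V_h$ need not be bounded. Rabinovich and Samko \cite{RS08}
overcame this obstacle for pseudodifferential operators and exponents having a
limit at infinity. Building on their work, Karlovich and Spitkovsky
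\cite[Theorem~1.2]{KS11} treated $aP+Q$ for $p\in\cE\cap SO$, a class that
contains exponents without such a limit. Our purpose is to give a short proof
of their theorem, in the following stronger form.

\begin{theorem}[Main result]\label{th:main}
Suppose that $p\in\cE\cap SO$, $a\in SAP_{N\times N}$, and $aP+Q$ is Fredholm
on $L_N^{p(\cdot)}(\R)$. Then
\begin{enumerate}[(a)]
\item
$a_rP+Q$ is invertible on $L_N^q(\R)$ whenever
$\liminf\limits_{x\to+\infty}p(x)\le q\le\limsup\limits_{x\to+\infty}p(x)$;
\item
$a_lP+Q$ is invertible on $L_N^q(\R)$ whenever
$\liminf\limits_{x\to-\infty}p(x)\le q\le\limsup\limits_{x\to-\infty}p(x)$.
\end{enumerate}
\end{theorem}

In \cite{KS11}, invertibility is established for at least one $q$ in each
segment, and the question whether it holds for all of them is raised right
after the statement of the theorem.

The argument of \cite{KS11} derives a priori estimates for operators with
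polynomial representatives on $L_N^{p(\cdot)}(\R)$ and on its dual. It carries
them over to constant exponents by computing the exact limit of the norms of
translated continuous functions with prescribed decay. We construct the inverse
instead. If $B$ is a regularizer of $aP+Q$, then the inverse of $a_rP+Q$ is the
operator $T$ defined by
\begin{equation}\label{eq:inverse}
\langle Tf,g\rangle=\lim_{k\to\infty}\langle BV_{h_k}f,V_{h_k}g\rangle,
\quad\mbox{where}\quad
\langle f,g\rangle:=\sum_{\alpha=1}^N\int_\R f_\alpha(x)\overline{g_\alpha(x)}\,dx,
\end{equation}
for a suitable sequence $h_k\to+\infty$. Here $f$ and $g$ run through an
intersection of two standard Lebesgue spaces. This intersection is invariant
under $S$, the shifts and the coefficients, so no pointwise information about
$Sf$ is required. To see that $T$ is bounded, an upper estimate for the norms of
translates is enough, and it follows at once from dominated convergence. The
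approximating operators, the exact norm asymptotics, the Fredholm theory on the
dual space, and the injection and surjection moduli of \cite{KS11} are then
no longer needed.

Several of the ideas have predecessors. For band-dominated operators it is
standard that a limit operator of a regularizer inverts the corresponding limit
operator (see \cite{RRS04} and \cite[Theorem~4.29]{HS20}). There the regularizer
is known to belong to the algebra under consideration, whereas the weak limit
\eqref{eq:inverse} uses nothing about $B$ except boundedness. The estimate
\eqref{eq:upper} below is a one-sided version of \cite[Proposition~6.3]{RS08}
and \cite[Lemma~4.2]{KS11}. The sequence $\{h_k\}$ is found by Bochner's
classical compactness argument for almost periodic functions.

Section~\ref{sec:auxiliary} lists the textbook facts on which we rely,
introduces the test functions, and selects the shifts. In Section~\ref{sec:key}
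we estimate the right-hand side of \eqref{eq:inverse}, and in
Section~\ref{sec:proof} we check that $T$ is the inverse.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}\label{sec:auxiliary}
\subsection{Standard facts}
If $A\in\cB(X)$ is Fredholm, then it has a regularizer, that is, an operator
$B\in\cB(X)$ such that $BA-I$ and $AB-I$ are compact
\cite[Chap.~4, Theorem~7.1]{GK92}.

The operator $S$ is bounded on $L^q(\R)$ for $1<q<\infty$, is self-adjoint on
$L^2(\R)$, and commutes with the shifts \cite[Chap.~3]{D01}.

For every exponent $r$, the set $[C_c^\infty(\R)]_N$ of smooth compactly
supported functions is dense in $L_N^{r(\cdot)}(\R)$, and H\"older's inequality
holds in the form
\begin{equation}\label{eq:Hoelder}
|\langle f,g\rangle|\le 2\|f\|_{r(\cdot)}\|g\|_{r'(\cdot)}
\end{equation}
(see \cite[Theorems~2.1 and~2.11]{KR91}).

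\subsection{Test functions}
From now on we fix $p\in\cE\cap SO$ and a number $s\in(1,2)$ such that
$s\le p(x)\le s'$ for all $x\in\R$. Then $p'$ takes values in $[s,s']$ as well.
Put
\[
D:=L_N^s(\R)\cap L_N^{s'}(\R),
\quad
\|f\|_D:=\|f\|_s+\|f\|_{s'}.
\]
This is a separable Banach space in which $[C_c^\infty(\R)]_N$ is dense. The
shifts are isometries of $D$. For $b\in L^\infty_{N\times N}(\R)$ with conjugate
transpose $b^*$, the operators
\[
A_b:=bP+Q,\quad A_b^\times:=Pb^*I+Q
\]
are bounded on $D$, because they are bounded on $L_N^s(\R)$ and on
$L_N^{s'}(\R)$.

\begin{lemma}\label{le:test}
Let $r:\R\to[s,s']$ be an exponent, possibly a constant one.
\begin{enumerate}[(a)]
\item
The space $D$ is densely contained in $L_N^{r(\cdot)}(\R)$, and
$\|f\|_{r(\cdot)}\le\|f\|_D$ for $f\in D$.
\item
If $S$ is bounded on $L^{r(\cdot)}(\R)$ and $b\in L^\infty_{N\times N}(\R)$, then
$\langle A_bf,g\rangle=\langle f,A_b^\times g\rangle$ for all
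$f\in L_N^{r(\cdot)}(\R)$ and $g\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have
\begin{equation}\label{eq:majorant}
t^{r(x)}\le t^s+t^{s'}\quad(t\ge 0,\ x\in\R).
\end{equation}
Hence $\|f\|_D=1$ implies
$\int_\R|f(x)|^{r(x)}dx\le\|f\|_s^s+\|f\|_{s'}^{s'}\le 1$, which gives the
inequality. Density holds because $D\supset[C_c^\infty(\R)]_N$.

(b) For $f\in D$ the equality is true since $D\subset L_N^2(\R)$, where $P$ and
$Q$ are self-adjoint. By (a), both $g$ and $A_b^\times g$ lie in
$L_N^{r'(\cdot)}(\R)$. So, by \eqref{eq:Hoelder}, both sides depend continuously
on $f\in L_N^{r(\cdot)}(\R)$, and the equality extends by density.
\qed
\end{proof}

\subsection{Choice of the shifts}
\begin{lemma}\label{le:shifts}
Let $a\in SAP_{N\times N}$ and let $q$ lie in the segment from
Theorem~{\rm\ref{th:main}(a)}. Then there is a sequence $h_k\to+\infty$ such that
\[
p(x+h_k)\to q,\quad a(x+h_k)\to a_r(x)\quad\mbox{for every}\quad x\in\R.
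\]
If $q$ lies in the segment from Theorem~{\rm\ref{th:main}(b)}, the same is true
with $h_k\to-\infty$ and with $a_l$ in place of $a_r$.
\end{lemma}

\begin{proof}
Since $p$ is continuous, there are $x_k\to+\infty$ with $p(x_k)\to q$. The set
of translates of $a_r$ is totally bounded in the uniform norm. Indeed, the
translates of a finite sum of exponentials form a bounded subset of a
finite-dimensional space, and the property survives uniform limits. After
passing to a subsequence, we may therefore assume that $a_r(\cdot+x_k)$
converges uniformly and that $x_{k+1}\ge 4x_k>0$. Put $h_k:=x_{k+1}-x_k$. Then
$h_k\to+\infty$ and
\[
\|a_r(\cdot+h_k)-a_r\|_\infty=\|a_r(\cdot+x_{k+1})-a_r(\cdot+x_k)\|_\infty\to 0.
\]
Together with \eqref{eq:representatives}, this yields $a(x+h_k)\to a_r(x)$.
As soon as $x_k\ge|x|$, the point $x+h_k$ belongs to $[x_{k+1}/2,x_{k+1}]$.
Since $p\in SO$, it follows that $p(x+h_k)-p(x_{k+1})\to 0$, whence
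$p(x+h_k)\to q$.

For the last assertion, apply the first one to $a(-x)$ and $p(-x)$ and change
the sign of $h_k$.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operators on translated test functions}\label{sec:key}
In what follows, $X:=L_N^{p(\cdot)}(\R)$, and $\|B\|$ is the norm of $B$ in
$\cB(X)$.

\begin{lemma}\label{le:key}
Suppose that $|h_k|\to\infty$ and $p(x+h_k)\to q$ for every $x\in\R$. Let
$f,g\in D$.
\begin{enumerate}[(a)]
\item
If $B\in\cB(X)$, then
$\limsup\limits_{k\to\infty}|\langle BV_{h_k}f,V_{h_k}g\rangle|
\le 2\|B\|\,\|f\|_q\|g\|_{q'}$.
\item
If $K\in\cB(X)$ is compact, then
$\lim\limits_{k\to\infty}\langle KV_{h_k}f,V_{h_k}g\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda>\|f\|_q$. By \eqref{eq:majorant} and the dominated convergence
theorem,
\[
\int_\R\left|\frac{(V_{h_k}f)(x)}{\lambda}\right|^{p(x)}dx
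=\int_\R\left|\frac{f(x)}{\lambda}\right|^{p(x+h_k)}dx
\to\int_\R\left|\frac{f(x)}{\lambda}\right|^{q}dx<1.
\]
Thus $\|V_{h_k}f\|_{p(\cdot)}\le\lambda$ for large $k$. The same reasoning
applies to $g$, $p'$ and $q'$, so
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\|V_{h_k}f\|_{p(\cdot)}\le\|f\|_q,
\quad
\limsup_{k\to\infty}\|V_{h_k}g\|_{p'(\cdot)}\le\|g\|_{q'}.
\end{equation}
Now apply \eqref{eq:Hoelder}.

(b) By \eqref{eq:Hoelder} and Lemma~\ref{le:test}(a), the functionals
$\ell_k(u):=\langle u,V_{h_k}g\rangle$ on $X$ have norms at most $2\|g\|_D$.
If $u\in[C_c^\infty(\R)]_N$, then $\ell_k(u)\to 0$ by the Cauchy--Schwarz
inequality, because $g\in L_N^2(\R)$ and $|h_k|\to\infty$. Such $u$ are dense
in $X$, so $\ell_k\to 0$ uniformly on compact subsets of $X$. Since
$\|V_{h_k}f\|_{p(\cdot)}\le\|f\|_D$, all the vectors $KV_{h_k}f$ lie in one
compact set. Hence $\ell_k(KV_{h_k}f)\to 0$.
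\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{sec:proof}
We treat both parts at once, putting $b:=a_r$ in case (a) and $b:=a_l$ in case
(b). Fix $q$ in the corresponding segment, take $\{h_k\}$ from
Lemma~\ref{le:shifts}, and let $B\in\cB(X)$ be a regularizer of $A_a=aP+Q$.

\subsection{Construction of the inverse}
By \eqref{eq:Hoelder} and Lemma~\ref{le:test}(a),
\begin{equation}\label{eq:form}
|\langle Bf,g\rangle|\le 2\|B\|\,\|f\|_D\|g\|_D\quad(f,g\in D).
\end{equation}
So the sesquilinear forms $\langle BV_{h_k}f,V_{h_k}g\rangle$ are uniformly
bounded on $D\times D$. As $D$ is separable, the diagonal process gives a
subsequence, again denoted by $\{h_k\}$, along which they converge for all
$f,g\in D$. By Lemma~\ref{le:key}(a), the modulus of the limit form is at most
$2\|B\|\,\|f\|_q\|g\|_{q'}$. Since $D$ is dense in $L_N^q(\R)$ and in
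$L_N^{q'}(\R)$, there is an operator $T\in\cB(L_N^q(\R))$ satisfying
\eqref{eq:inverse} for all $f,g\in D$.

\subsection{Verification}
Let $f,g\in D$. The functions $c_k:=a(\cdot+h_k)-b$ are uniformly bounded and
tend to zero pointwise. Because $P$ and $Q$ commute with the shifts, dominated
convergence shows that
\begin{equation}\label{eq:intertwining}
\|A_aV_{h_k}f-V_{h_k}A_bf\|_D=\|c_kPf\|_D\to 0,
\quad
\|A_a^\times V_{h_k}g-V_{h_k}A_b^\times g\|_D=\|Pc_k^*g\|_D\to 0.
\end{equation}
From \eqref{eq:inverse}, \eqref{eq:form} and \eqref{eq:intertwining} we get
\[
\langle TA_bf,g\rangle
=\lim_{k\to\infty}\langle BV_{h_k}A_bf,V_{h_k}g\rangle
=\lim_{k\to\infty}\langle BA_aV_{h_k}f,V_{h_k}g\rangle.
\]
Using in addition Lemma~\ref{le:test}(b), first with $r=q$ and then with $r=p$,
we get
\begin{align*}
\langle A_bTf,g\rangle
=\langle Tf,A_b^\times g\rangle
&=\lim_{k\to\infty}\langle BV_{h_k}f,V_{h_k}A_b^\times g\rangle
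\\
&=\lim_{k\to\infty}\langle BV_{h_k}f,A_a^\times V_{h_k}g\rangle
=\lim_{k\to\infty}\langle A_aBV_{h_k}f,V_{h_k}g\rangle.
\end{align*}
The operators $BA_a-I$ and $A_aB-I$ are compact on $X$, and
$\langle V_{h_k}f,V_{h_k}g\rangle=\langle f,g\rangle$. By Lemma~\ref{le:key}(b),
both final limits are therefore equal to $\langle f,g\rangle$. By density,
$TA_b=A_bT=I$ on $L_N^q(\R)$, and Theorem~\ref{th:main} is proved.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
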